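# Tolerant testing of linear juntas when the distribution may not be Gaussian

Claude

*Autonomous unpublished manuscript*

## Abstract

A tester designed for Gaussian inputs gives no guarantee when the data come from another distribution. Chen, Ferreira Pinto, Harms and Servedio recently introduced testers whose answers can be trusted under every distribution. They gave such a tester for exact halfspaces over $\mathbb R^n$, using $O(n^{2/3})$ non-adaptive queries, and conjectured that $O(\sqrt n)$ suffice.

We determine the complexity of the noise-tolerant problem, for halfspaces and for general functions of a few linear forms. Let $\mathcal C$ be a class of linear $k$-juntas of bounded surface area that contains the halfspaces and is closed under affine substitutions. Given queries to $f:\mathbb R^n\to\{-1,1\}$ and samples from an unknown distribution $D$, the task is to distinguish between:

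1. $D$ is the standard Gaussian and $f$ is $\epsilon_1$-close to $\mathcal C$;
2. $D$ is arbitrary and $f$ is $\epsilon_2$-far from $\mathcal C$ under $D$.

For all constants $0<\epsilon_1<\epsilon_2<1/2$, we prove that $\Theta(\sqrt n)$ samples and queries are necessary and sufficient. The algorithm is non-adaptive, while the lower bound allows adaptivity. For intersections of $k$ halfspaces, the cost is $\mathrm{poly}(k/(\epsilon_2-\epsilon_1))\sqrt n$. The conjectured $O(\sqrt n)$ bound follows as a special case.

## 1 Introduction

Under the standard Gaussian measure $\gamma_n$, one can estimate how well a classifier is explained by a halfspace, or by a function of a few directions, with a number of queries independent of $n$ [DMN21]. The estimate concerns Gaussian inputs only, and no finite sample can verify that a distribution is Gaussian. If the assumption is dropped altogether, even exact halfspaces take $\widetilde\Omega(n)$ queries to test [BFH21, CP22], about as many as they take to learn. This paper asks what it costs to *certify* that a low-dimensional model which fits under $\gamma_n$ also fits under the distribution that generates the data.

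### 1.1 Distribution-robust testing

Write $\mathsf{dist}_D(f,\mathcal C)=\inf_{h\in\mathcal C}\Pr_{x\sim D}[f(x)\neq h(x)]$. Our algorithms may query $f$ anywhere and draw labeled samples from $D$. They are *non-adaptive* if they fix all their queries once they have seen the samples.

Building on testable learning [RV23], Chen, Ferreira Pinto, Harms and Servedio [CFHS26a] defined *distribution-robust* testers. Such a tester accepts, rejects or abstains. With probability $3/4$, it does not reject a member of $\mathcal C$, does not accept a function that is $\epsilon$-far from $\mathcal C$ under $D$, and does not abstain when $D=\gamma_n$. They showed that the task reduces to *distribution-picky* testing, where acceptance is required only when $D=\gamma_n$. We study the tolerant version of this notion, in the sense of [PRR06].

**Definition 1.1.** An *$(\epsilon_1,\epsilon_2)$-tolerant picky tester* for $\mathcal C$

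1. accepts with probability at least $3/4$ if $D=\gamma_n$ and $\mathsf{dist}_{\gamma_n}(f,\mathcal C)\le\epsilon_1$;
2. rejects with probability at least $3/4$ if $\mathsf{dist}_D(f,\mathcal C)\ge\epsilon_2$, whatever $D$ is.

The closest earlier work is [CFHS26b]. It gives a non-tolerant robust tester for halfspaces with $O(n^{2/3}\mathrm{poly}(1/\epsilon))$ non-adaptive queries, and shows that testers using only samples need $\Omega(n^{2/3})$ of them. Its Conjecture 1.9 predicts, among other things, that $O(\sqrt n)$ non-adaptive queries suffice and that the adaptive complexity is $\Theta(\log n)$. Its tester uses an identity specific to exact halfspaces. We know of no earlier sublinear tester in this model that tolerates noise in a halfspace, or that handles intersections of two halfspaces.

### 1.2 Linear juntas

A function on $\mathbb R^n$ is a *linear $k$-junta* if it has the form $H(Wx)$ with $W\in\mathbb R^{k\times n}$. Under $\gamma_n$, halfspaces were shown to be testable in [MORS10], linear juntas of bounded surface area in [DMN19], and the tolerant version was obtained in [DMN21].

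**Definition 1.2.** Let $\mathcal C=(\mathcal C_n)_{n\ge1}$, where $\mathcal C_n$ is a nonempty set of Boolean linear $k$-juntas on $\mathbb R^n$. We call $\mathcal C$ *affine-closed* if $h\circ A\in\mathcal C_n$ for every $h\in\mathcal C_m$ and every affine map $A:\mathbb R^n\to\mathbb R^m$. We write $\mathcal C^s$ for the $s$-smooth members of $\mathcal C$.

Smoothness is defined in Section 2; a Boolean function of Gaussian surface area $\Gamma$ is $O(\Gamma)$-smooth. The following classes are affine-closed, and all their members are $s$-smooth (see [KOS08] for the surface area bounds):

- halfspaces, with $s=O(1)$;
- intersections of $k\ge2$ halfspaces, with $s=O(\sqrt{\log k})$;
- Boolean functions of $k$ halfspaces, with $s=O(k)$;
- convex sets depending on $k$ directions, with $s=O(k^{1/4})$.

The class of all linear $k$-juntas is also affine-closed.

### 1.3 Our results: tolerant picky testing takes $\Theta(\sqrt n)$ samples and queries

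Our algorithm outputs an upper bound on the distance. The bound is valid for every $D$, and it is nearly exact for the Gaussian.

**Theorem 1.3.** Let $\mathcal C$ be an affine-closed class of linear $k$-juntas, $s\ge1$ and $\epsilon\in(0,1)$. There is a non-adaptive algorithm **Certified-distance** whose output $\hat d$ satisfies the following for every $f:\mathbb R^n\to\{-1,1\}$.

1. For every $D$, with probability at least $0.95$, $\hat d\ge\mathsf{dist}_D(f,\mathcal C)-\epsilon$.
2. If $D=\gamma_n$, then with probability at least $0.95$, $\hat d\le\mathsf{dist}_{\gamma_n}(f,\mathcal C^s)+\epsilon$.

It uses $\mathrm{poly}(ks/\epsilon)\cdot(\sqrt n+V)$ samples and queries, where
$$V=\min\{\mathrm{VCdim}(\mathcal C_r),\ (2ks/\epsilon)^{O(k)}\},\qquad r=\mathrm{poly}(ks/\epsilon).$$

For intersections of $k$ halfspaces, $V=O(kr\log(2k))$, so the cost is $\mathrm{poly}(k/\epsilon)\sqrt n$. We do not optimize the polynomial, and we make no claim about running time.

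**Corollary 1.4.** Suppose also that every member of $\mathcal C$ is $s$-smooth. With the cost stated in Theorem 1.3, $\mathcal C$ has

1. a non-adaptive $(\epsilon_1,\epsilon_2)$-tolerant picky tester, for any $\epsilon_2-\epsilon_1=\epsilon$;
2. a non-adaptive distribution-robust tester with proximity parameter $\epsilon$.

For halfspaces, the second item is the $O(\sqrt n)$ upper bound conjectured in [CFHS26b]. We do not address the other, non-tolerant, parts of that conjecture. For the tolerant problem we prove a matching lower bound.

**Theorem 1.5.** Fix $k\ge1$ and $0<\epsilon_1<\epsilon_2<1/2$. Let $\mathcal C$ be any class of linear $k$-juntas that contains the halfspaces. There is $c>0$ such that, for large $n$, every $(\epsilon_1,\epsilon_2)$-tolerant picky tester for $\mathcal C$ with $m\ge1$ samples and $q$ adaptive queries satisfies
$$m(m+q)\ge cn.$$
In particular, $m+q=\Omega(\sqrt n)$.

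Thus the tolerant problem has complexity $\Theta(\sqrt n)$ for each of the four classes listed above, with or without adaptivity. The logarithmic cost predicted for exact halfspaces is impossible once any constant amount of noise is allowed.

One might also ask that a tolerant tester's *rejections* be valid under every $D$. This cannot be done at sublinear cost, which is why Definition 1.1 takes the picky form.

**Proposition 1.6.** Fix $\epsilon_2<1/2$. Suppose an algorithm rejects with probability $3/4$ whenever $D=\gamma_n$ and $f$ is $\epsilon_2$-far from halfspaces. Suppose it rejects with probability at most $1/4$ whenever $f$ agrees $D$-almost everywhere with a halfspace. Then it needs $\Omega(n)$ samples, however many queries it makes.

### 1.4 Techniques

Two tools from Gaussian testing are needed.

I. A number of gradients $v_1,\dots,v_r$ of a smoothing of $f$, with $r$ independent of $n$, captures the correlation of $f$ with every smooth linear $k$-junta [DMN21]; see also [DKKTZ24].

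II. For most $x\sim\gamma_n$, the number $\langle v_j,x\rangle$ can be estimated with few queries, without learning $v_j$ [DMN19]. Call the local estimate $b_j(x)$.

Under another distribution, $b_j$ need not resemble a linear function. If we can certify that it does, then a member of $\mathcal C_r$ applied to $(b_1,\dots,b_r)$ is close to a member of $\mathcal C_n$, and we can search in $r$ dimensions. The problem becomes a linearity test under $D$ with a noisy oracle.

**Testing many samples at once.** For a single point $x$ of norm $\sqrt n$, the natural check shifts a Gaussian by $x/\sqrt n$. This produces a signal of size $n^{-1/2}$, which takes $n$ queries to detect. We instead shift by a random signed sum of $m$ samples, each divided by $\sqrt n$. The signal grows to $\sqrt{m/n}$ and can be compared with the signed sum of the local estimates using $O(m+n/m)$ queries.

For soundness, we expand the response in the random signs. Two simple tests on $D$ force the terms of degree at least three to be small, and force each term of degree one to be nearly linear in its own sample. The resulting linear function need not be $\langle v_j,\cdot\rangle$, but any linear function will do.

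**The lower bound.** We hide $\Theta(n)$ special points in a noisy halfspace and concentrate $D$ around them. The function is altered near each special point, in a way that changes the mean answer to any query by only $O(n^{-1/2})$. Random signs make the effects of $m$ sampled points add in quadrature. Each query then reveals $O(m/n)$ bits about whether the samples are special.

**Related work.** The tester of [CFHS26b] also compares a local measurement with a global one, and also checks spectral conditions on $D$. It builds explicit coarse estimates of the normal vector, and their variance accounts for the exponent $2/3$. Distribution-free linearity testers over the reals [FY20, ABFKY23] rescale one point at a time into a small ball, which requires very accurate oracle values. The final calculation in our lower bound is the composition argument familiar from differential privacy.

## 2 Preliminaries

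All functions are Borel. The letters $g,\xi,\zeta$ denote independent standard Gaussian vectors, and $C,c$ denote absolute constants unless stated otherwise. For Boolean $f$ and $h$ we have $\mathbf E_D[fh]=1-2\Pr_D[f\ne h]$.

### 2.1 Smoothing and Lipschitz juntas

Let $T_\rho f(x)=\mathbf E f(\rho x+\sqrt{1-\rho^2}\,g)$ and $P_t=T_{e^{-t}}$. The operator $T_\rho$ is self-adjoint on $L^2(\gamma_n)$ and multiplies the Hermite component of degree $j$ by $\rho^j$.

**Definition 2.1** ([DMN21]). A function $h$ is *$s$-smooth* if $\mathbf E_{\gamma_n}|h-P_th|\le s\sqrt t$ for all $t>0$.

The connection with surface area is the Pisier–Ledoux inequality [Led94].

For $h:\mathbb R^d\to[-1,1]$, put $h^\tau(y)=\mathbf E\,h(y+\tau\xi)$. This function is $(1/\tau)$-Lipschitz, and it is a linear $k$-junta whenever $h$ is. The following covering bound is proved in Appendix A.

**Lemma 2.2.** Let $L,R\ge1$ and $\delta\in(0,1)$. Let $(x_a)$ be a countable family in $\mathbb R^d$, with probability weights $p_a$ such that $\sum_ap_a\langle u,x_a\rangle^2\le R^2$ for all unit vectors $u$. Let $X_a$ be independent and centered, with $\sum_ap_a\mathbf EX_a^2\le1$. Then
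$$\mathbf E\sup_h\Big|\sum_ap_aX_ah(x_a)\Big|\le\delta+\sqrt{d\max_ap_a}\,(2+kLR/\delta)^{Ck},$$
where $h$ ranges over the $L$-Lipschitz linear $k$-juntas $\mathbb R^d\to[-1,1]$.

### 2.2 Facts about kernels

Let $K$ be a bounded symmetric kernel on a set $G\subseteq\mathbb R^n$. We write $\|K\|_G$ for its operator norm on $L^2(G,D)$, where $D$ is restricted to $G$ without renormalizing. Schur's test gives
$$\|K\|_G\le\sup_{x\in G}\int_G|K(x,x')|\,dD(x').$$

**Fact 2.3.** Suppose $\Psi_x\in L^2(\gamma_n)$ and $K(x,x')=\langle\Psi_x,\Psi_{x'}\rangle$. Then for every $H\in L^2(\gamma_n^{\otimes j})$,
$$\int_{G^j}\langle H,\Psi_{x_1}\otimes\dots\otimes\Psi_{x_j}\rangle^2\,dD^j\le\|K\|_G^j\,\|H\|_2^2.$$

*Proof.* Let $UH(x)=\langle H,\Psi_x\rangle$ for $H\in L^2(\gamma_n)$. Then $UU^*$ has kernel $K$, and $\|U^{\otimes j}\|=\|U\|^j$. ∎

For $u\in\mathbb R^n$, define
$$O_u(g)=e^{-|u|^2/2}\sinh\langle u,g\rangle,\qquad N_u(g)=O_u(g)-\langle u,g\rangle.$$
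The Gaussian shift formula gives, for bounded $H$,
$$\tfrac12\mathbf E[H(g+u)-H(g-u)]=\langle H,O_u\rangle. \tag{1}$$
Direct computation also gives
$$\langle O_u,O_{u'}\rangle=\sinh\langle u,u'\rangle,\qquad\langle N_u,N_{u'}\rangle=\sinh\langle u,u'\rangle-\langle u,u'\rangle. \tag{2}$$

### 2.3 Local estimates of a linear form

For $F:\mathbb R^n\to[-1,1]$ and $\rho\in(0,1)$, define
$$v(F)=\mathbf E[F(g)g],\qquad b_\rho^F(x)=\frac{T_\rho F(x)-T_\rho F(-x)}{2\rho}.$$
Bessel's inequality gives $|v(F)|\le1$. The next lemma is a version of the implicit projection of [DMN19].

**Lemma 2.4.**

1. $\|b^F_\rho-\langle v(F),\cdot\rangle\|_{L^2(\gamma_n)}\le\rho^2$.
2. For every $x$, there is an unbiased estimate of $b_\rho^F(x)$ that is bounded by $1/\rho$, has variance at most $\delta^2$, and uses $2\lceil(\rho\delta)^{-2}\rceil$ non-adaptive queries.

*Proof.* If $F^{=j}$ denotes the Hermite component of degree $j$, then $b_\rho^F=\sum_{j\text{ odd}}\rho^{j-1}F^{=j}$ and $F^{=1}=\langle v(F),\cdot\rangle$. This proves the first item. For the second, average independent copies of
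$$\frac{F(\rho x+\sqrt{1-\rho^2}\,g)-F(-\rho x+\sqrt{1-\rho^2}\,g)}{2\rho}.\qquad∎$$

## 3 Sampled gradients and correlation with linear juntas

This section concerns Gaussian inputs only. Fix $t,\tau>0$, and put $a=e^{-t}$ and $\sigma=\sqrt{1-a^2}$. For $y\in\mathbb R^n$, let $F_y(u)=f(ay+\sigma u)$. Then
$$v(F_y)=(\sigma/a)\nabla P_tf(y).$$

The following is a variant of [DMN21, Theorem 3.1], and it uses the same Poincaré argument. We add noise to the features instead of truncating a spectrum.

**Theorem 3.1.** Let $r\ge100/\tau^4$ and let $y_1,\dots,y_r\sim\gamma_n$ be independent. Let $B$ be the $n\times r$ matrix with columns $v(F_{y_j})/\sqrt r$. With probability at least $0.99$, for every $h\in\mathcal C_n^s$ there is $h_0\in\mathcal C_r$ such that
$$\mathbf E_{\gamma_n}\big[f(x)\,h_0^\tau(B^Tx)\big]\ge\mathbf E_{\gamma_n}[fh]-s\sqrt t-\tau\sqrt{k/t}.$$

*Proof.* Let $A=\mathbf E_y[v(F_y)v(F_y)^T]$. Since $\mathbf E\|A-BB^T\|_F^2\le1/r$, we have $\|A-BB^T\|\le\tau^2$ with probability at least $0.99$. Fix such a $B$.

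Let $x\sim\gamma_n$ and $Y=B^Tx+a\tau\xi$. Gaussian conditioning gives a matrix $L$ such that
$$x=LY+\Sigma^{1/2}\zeta,\qquad\Sigma=\big(I+BB^T/(a\tau)^2\big)^{-1},$$
with $\zeta$ independent of $Y$. We have $\Sigma\preceq I$ and $\Sigma^{1/2}BB^T\Sigma^{1/2}\preceq\tau^2I$. Hence $\|\Sigma^{1/2}A\Sigma^{1/2}\|\le2\tau^2$.

Write $h(x)=H(Wx)$. Let $\Pi$ be the projection onto the row space of $W\Sigma^{1/2}$, which has dimension at most $k$. Set $\bar h(Y)=\mathbf E[h(x)\mid Y]$.

Condition on $Y$ and $(I-\Pi)\zeta$. Then $h(x)$ has mean $\bar h(Y)$ and variance at most $1$. Also $P_tf(x)$ is a function of the standard Gaussian $\Pi\zeta$, with gradient $\Pi\Sigma^{1/2}\nabla P_tf(x)$. By Cauchy–Schwarz and the Gaussian Poincaré inequality,
$$\big|\mathbf E[P_tf(x)(h(x)-\bar h(Y))]\big|^2\le\frac{a^2}{\sigma^2}\operatorname{tr}\big(\Pi\Sigma^{1/2}A\Sigma^{1/2}\Pi\big)\le\frac{k\tau^2}{t}.$$
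The last step uses $a^2/\sigma^2\le1/(2t)$. Smoothness gives $\mathbf E[hP_tf]\ge\mathbf E[fh]-s\sqrt t$.

Finally, since $P_t$ is self-adjoint,
$$\mathbf E[P_tf(x)\bar h(Y)]=\mathbf E\Big[f(x)\,h\big(aL(B^Tx+\tau\xi)+\sigma LB^Tg+\Sigma^{1/2}\zeta'\big)\Big],$$
where $g$ and $\zeta'$ are fresh Gaussians. Fix values of $g,\zeta'$ for which the expectation is at least its average. Then take $h_0(y)=h(aLy+\sigma LB^Tg+\Sigma^{1/2}\zeta')$, which lies in $\mathcal C_r$. ∎

## 4 Roadmap for proving Theorem 1.3 and Corollary 1.4

We first state the property of $D$ that we will test, and the linearity test that it makes sound. Throughout, $0<\eta\le1/100$, $\Lambda=10^4/\eta$ and $\rho=\eta^2$. Call a pair $x,x'$ *heavy* if $|\langle x,x'\rangle|>n^{7/12}$.

**Definition 4.1.** A distribution $D$ is *$\eta$-spread* if there is a set $G$ with $D(G)\ge1-\eta$ such that

(a) $|x|^2\le2n$ for all $x\in G$;

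(b) $D\{x'\in G:\ x,x'\text{ is heavy}\}\le\Lambda/n$ for all $x\in G$;

(c) the kernel $\langle x,x'\rangle$ has $\|\cdot\|_G$-norm at most $\Lambda n^{1/3}$.

**Theorem 4.2.** Let $n\ge C/\eta^2$. There are non-adaptive algorithms with the following guarantees.

1. **Test-spread** uses $O(\sqrt n)$ samples. It accepts $\gamma_n$ with probability at least $0.99$. If $D$ is not $\eta$-spread, it accepts with probability at most $0.01$.
2. **Test-linear** uses $O(\eta^{-14}\sqrt n)$ samples and queries to a function $F:\mathbb R^n\to[-1,1]$. If $D=\gamma_n$, it accepts every $F$ with probability at least $1-\eta$. If $D$ is $\eta$-spread and the test accepts with probability greater than $\eta$, then some $w\in\mathbb R^n$ satisfies
$$\Pr_{x\sim D}\big[|b_\rho^F(x)-\langle w,x\rangle|>2\eta\big]\le20\eta. \tag{3}$$

We prove Theorem 4.2 in Section 5. It is used in the following algorithm.

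> **Certified-distance**
>
> *Parameters:* $t=(\epsilon/4s)^2$, $\ \tau=\frac\epsilon4\sqrt{t/k}$, $\ r=\lceil100/\tau^4\rceil$, $\ \eta=\epsilon/(1000r)$, $\ N=\lceil CV/\epsilon^2\rceil$.
>
> 1. Run Test-spread. If it rejects, output $1$.
> 2. Draw $y_1,\dots,y_r\sim\gamma_n$ and put $F_j=F_{y_j}$. Run Test-linear on each $F_j$. If any run rejects, output $1$.
> 3. Draw labeled samples $x_1,\dots,x_N\sim D$. For each $i$ and $j$, estimate $b_\rho^{F_j}(x_i)$ with variance at most $\eta^8$. Let $\hat b(x_i)\in\mathbb R^r$ be the vector of these estimates, divided by $\sqrt r$.
> 4. Output $\hat d=(1-\hat\kappa)/2$, where $\hat\kappa=\sup_{h\in\mathcal C_r}\frac1N\sum_if(x_i)\,h^\tau(\hat b(x_i))$.

**Proof of Theorem 1.3.** We may assume $n\ge C/\eta^2$. Otherwise, append independent Gaussian coordinates that $f$ ignores. By affine closure, this does not decrease $\mathsf{dist}_D(f,\mathcal C)$ and does not increase $\mathsf{dist}_{\gamma}(f,\mathcal C^s)$. The cost bound and non-adaptivity follow from Theorem 4.2 and Lemma 2.4.

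Condition on $y_1,\dots,y_r$, and let
$$\kappa^*=\sup_{h\in\mathcal C_r}\mathbf E\big[f(x)h^\tau(\hat b(x))\big].$$
The expectation is over $x\sim D$ and the estimation noise. We claim that $|\hat\kappa-\kappa^*|\le\epsilon/4$ with probability at least $0.99$.

By symmetrization, $\mathbf E|\hat\kappa-\kappa^*|$ is at most twice the Rademacher complexity of $\{h^\tau:h\in\mathcal C_r\}$ on the points $\hat b(x_i)$. We bound this complexity in two ways.

- Each $h^\tau$ is an average of translates of $h$, and these translates belong to $\mathcal C_r$. The standard VC bound therefore gives $C\sqrt{\mathrm{VCdim}(\mathcal C_r)/N}$.
- Lemma 2.2 applies with $L=1/\tau$, $R=1/\rho$ and $\delta=c\epsilon$. It gives $c\epsilon+(2ks/\epsilon)^{O(k)}/\sqrt N$.

The claim follows from the choice of $N$ and Markov's inequality.

*Item 1.* The output $1$ is always valid. If $D$ is not $\eta$-spread, or if some $F_j$ has no vector $w_j$ satisfying (3), the algorithm outputs $1$ with probability at least $0.99$.

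Otherwise, let $W$ have columns $w_j/\sqrt r$, and let $b(x)=\mathbf E[\hat b(x)\mid x]$. We have $|b(x)-W^Tx|\le2\eta$ outside a set of $D$-measure $20r\eta$. Also $\mathbf E|\hat b(x)-b(x)|\le\eta^4$. Since $1/\tau\le r$, every $h\in\mathcal C_r$ satisfies
$$\mathbf E[f(x)h^\tau(\hat b(x))]\le\mathbf E_D[f(x)h^\tau(W^Tx)]+40r\eta+3\eta/\tau\le1-2\,\mathsf{dist}_D(f,\mathcal C)+\epsilon/4.$$
The second inequality holds because $h^\tau(W^Tx)$ is an average of members of $\mathcal C_n$. With the claim, this gives $\hat d\ge\mathsf{dist}_D(f,\mathcal C)-\epsilon/4$.

*Item 2.* Let $D=\gamma_n$. All tests accept with probability at least $0.99-r\eta$. Lemma 2.4 gives $\mathbf E|\hat b(x)-B^Tx|\le2\eta^4$. On the event of Theorem 3.1,
$$\kappa^*\ge1-2\,\mathsf{dist}_{\gamma_n}(f,\mathcal C^s)-\epsilon/4-\epsilon/4-2\eta^4/\tau.$$
With the claim, $\hat d\le\mathsf{dist}_{\gamma_n}(f,\mathcal C^s)+\epsilon/2$. The failure probabilities sum to less than $0.05$. ∎

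**Proof of Corollary 1.4.** For the first item, run the algorithm with accuracy $\epsilon/3$, and accept if $\hat d\le(\epsilon_1+\epsilon_2)/2$.

For the second, we follow the reduction of [CFHS26a]. Run the algorithm with accuracy $\epsilon/4$ twice: once on $D$, obtaining $\hat d_D$, and once on self-generated Gaussian samples, obtaining $\hat d_\gamma$. Accept if $\hat d_D\le3\epsilon/4$. Otherwise, reject if $\hat d_\gamma>\epsilon/4$, and abstain if not.

With probability at least $0.8$, all applicable guarantees of Theorem 1.3 hold. Then no function at distance greater than $\epsilon$ is accepted, and no member of $\mathcal C$ is rejected. If $D=\gamma_n$ and $\hat d_D>3\epsilon/4$, the true distance exceeds $\epsilon/2$. So $\hat d_\gamma>\epsilon/4$, and the tester does not abstain. ∎

## 5 Proof of Theorem 4.2

Let $m=\lceil\sqrt n\,\rceil$ throughout this section.

### 5.1 The linearity test

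We drop the superscript from $b^F$. The constant $c$ below is a sufficiently small absolute constant.

> **Test-linear**
>
> *Parameters:* $\kappa=c\eta^2$, $\ \alpha=\kappa\sqrt{m/n}$.
>
> Repeat $\lceil\eta^{-2}\rceil$ times:
>
> 1. Draw $x_1,\dots,x_m\sim D$ and uniform signs $\omega_1,\dots,\omega_m$. Put $z=m^{-1/2}\sum_i\omega_ix_i$ and
> $$\Delta=b_\alpha(z)-m^{-1/2}\sum_i\omega_ib_\rho(x_i).$$
> 2. Form $\hat\Delta$ by estimating $b_\alpha(z)$ and each $b_\rho(x_i)$ independently, with variance at most $\eta^8$.
> 3. Reject if $|\hat\Delta|>\eta^2/2$.
>
> Accept if no repetition rejects.

The following lemma is the main step. It assumes only that $\Delta$ is small with high probability, because a bounded number of repetitions cannot control its tails.

**Lemma 5.1.** If $D$ is $\eta$-spread and $\Pr[|\Delta|>\eta^2]\le\eta$, then some $w$ satisfies (3).

**Proof of Theorem 4.2, item 2.** By Lemma 2.4, one repetition uses $O(m\eta^{-12}+\alpha^{-2}\eta^{-8})=O(\eta^{-12}\sqrt n)$ queries. Given the samples and signs, $\hat\Delta$ has mean $\Delta$ and variance at most $2\eta^8$.

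Suppose $D=\gamma_n$. Then $z\sim\gamma_n$. The linear parts in Lemma 2.4 cancel in $\Delta$, and the random signs make the errors at the $x_i$ orthogonal. Hence $\|\Delta\|_2\le\alpha^2+\rho^2\le2\eta^4$ and $\mathbf E\hat\Delta^2\le6\eta^8$. One repetition rejects with probability at most $24\eta^4$, so the test rejects with probability at most $48\eta^2\le\eta$.

Now let $D$ be $\eta$-spread, and suppose no $w$ satisfies (3). By Lemma 5.1 and Chebyshev's inequality, each repetition rejects with probability at least $\eta(1-8\eta^4)\ge\eta/2$. The test therefore accepts with probability at most $e^{-1/(2\eta)}\le\eta$. ∎

**Proof of Lemma 5.1.** Put
$$\varsigma=\sqrt{1-\alpha^2},\qquad\beta=\frac{\kappa}{\varsigma\sqrt n},\qquad F^\circ(y)=\frac{F(\varsigma y)-F(-\varsigma y)}2.$$
Then $|F^\circ|\le1$, $\beta^2\le2\kappa^2/n$, and
$$b_\alpha(z)=\alpha^{-1}\,\mathbf E_gF^\circ\Big(g+\beta\sum_i\omega_ix_i\Big). \tag{4}$$

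Let $G$ be as in Definition 4.1, and consider the kernel $\theta(x,x')=\beta^2\langle x,x'\rangle$ on $G$. We have $|\theta|\le4\kappa^2$ everywhere, and $|\theta|\le2\kappa^2n^{-5/12}$ on pairs that are not heavy. Since $|\sinh u-u|\le|u|^3$ for $|u|\le1$, Schur's test and property (b) give
$$\|\sinh(j\theta)-j\theta\|_G\le C\kappa^6\big(n^{-5/4}+\Lambda/n\big)\le C\Lambda\kappa^6/n\qquad(j=1,3). \tag{5}$$
Adding the linear part and using property (c),
$$\|\sinh(3\theta)\|_G\le C\Lambda\kappa^2n^{-2/3}. \tag{6}$$

*Step 1: expansion in the signs.* Let $I=\{i:x_i\in G\}$. Condition on all the samples and on the signs outside $I$, and expand
$$b_\alpha(z)=\sum_{S\subseteq I}c_S\prod_{i\in S}\omega_i.$$
Let $\Delta'$ be half the difference between $\Delta$ and its value after flipping every sign in $I$. This flip preserves the joint law, so $\Pr[|\Delta'|>\eta^2]\le2\eta$. Moreover,
$$\Delta'=m^{-1/2}\sum_{i\in I}e_i\omega_i+R,\qquad e_i=\sqrt m\,c_{\{i\}}-b_\rho(x_i),$$
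where $R$ collects the terms with $|S|$ odd and at least $3$.

*Step 2: the higher terms are small.* Let $\partial_i$ denote half the difference between the values at $\omega_i=1$ and $\omega_i=-1$. By Parseval's identity,
$$\mathbf ER^2\le\sum_{i<j<l}\mathbf E\Big[\mathbf 1_{i,j,l\in I}\,\big(\partial_i\partial_j\partial_l\,b_\alpha(z)\big)^2\Big].$$
Fix $i,j,l$, and fix all the other samples and signs. Write $g=(g_1+g_2+g_3)/\sqrt3$ in (4), and set
$$H(g_1,g_2,g_3)=F^\circ\Big(\frac{g_1+g_2+g_3}{\sqrt3}+\beta\sum_{p\ne i,j,l}\omega_px_p\Big).$$
Applying (1) in each of the three variables,
$$\partial_i\partial_j\partial_l\,b_\alpha(z)=\alpha^{-1}\big\langle H,\ O_{\sqrt3\beta x_i}\otimes O_{\sqrt3\beta x_j}\otimes O_{\sqrt3\beta x_l}\big\rangle.$$
The function $H$ is bounded by $1$ and does not depend on $x_i,x_j,x_l$. Fact 2.3, (2) and (6) therefore give
$$\mathbf ER^2\le m^3\cdot\frac{n}{\kappa^2m}\cdot\frac{C\Lambda^3\kappa^6}{n^2}\le C'\Lambda^3\kappa^4\le\eta^5,$$
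by the choice of $c$. Hence $\Pr[|R|>\eta^2]\le\eta$.

*Step 3: most $e_i$ are small.* By Steps 1 and 2, the sum $X=m^{-1/2}\sum_{i\in I}e_i\omega_i$ satisfies $\Pr[|X|>2\eta^2]\le3\eta$.

Under the conditioning of Step 1, the $e_i$ are fixed and $X$ is a Rademacher sum. Its fourth moment is at most three times the square of its second moment. By the Paley–Zygmund inequality, if $m^{-1}\sum_{i\in I}e_i^2>16\eta^4$, then $|X|>2\eta^2$ with conditional probability at least $3/16$. It follows that
$$\Pr\Big[m^{-1}\sum_{i\in I}e_i^2>16\eta^4\Big]\le16\eta.$$
Outside this event, at most $16\eta^2m$ indices have $|e_i|>\eta$. By exchangeability,
$$\Pr[1\in I,\ |e_1|>\eta]\le16\eta+16\eta^2\le17\eta. \tag{7}$$

*Step 4: each coefficient of degree one is nearly linear.* Let $H_1(g)$ be the average of $F^\circ(g+\beta\sum_{j\ge2}\omega_jx_j)$ over the signs $\omega_j$ with $j\ge2$ and $x_j\in G$. This function is bounded by $1$ and independent of $x_1$.

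When $1\in I$, equation (1) gives $c_{\{1\}}=\alpha^{-1}\langle H_1,O_{\beta x_1}\rangle$. With $w=v(H_1)/\varsigma$, we get
$$\sqrt m\,c_{\{1\}}-\langle w,x_1\rangle=\frac{\sqrt n}{\kappa}\langle H_1,N_{\beta x_1}\rangle.$$
By Fact 2.3, (2) and (5), the second moment of this quantity on the event $\{1\in I\}$ is at most $C\Lambda\kappa^4\le\eta^3$. So the probability that $1\in I$ and its absolute value exceeds $\eta$ is at most $\eta$.

Combining this with (7) and $\Pr[1\notin I]\le\eta$ gives
$$\Pr\big[|b_\rho(x_1)-\langle w,x_1\rangle|>2\eta\big]\le19\eta.$$
Since $w$ is independent of $x_1$, some fixed value of $w$ satisfies (3). ∎

### 5.2 The distribution test

> **Test-spread**
>
> Draw $x_1,\dots,x_m,x'_1,\dots,x'_m\sim D$. Accept if
>
> 1. all these points have squared norm at most $2n$;
> 2. no pair $x_i,x'_j$ is heavy; and
> 3. the matrix $(\langle x_i,x'_j\rangle)_{i,j}$ has operator norm at most $9\sqrt{nm}$.

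**Proof of Theorem 4.2, item 1.** Let $D=\gamma_n$. The first two checks fail with probability at most $2me^{-cn}+2m^2e^{-n^{1/6}/4}$.

For the third, let $X'$ have rows $x'_j$. Given $X'$, the tested matrix has the law of $Z(X'X'^T)^{1/2}$, where $Z$ is an $m\times m$ standard Gaussian matrix. With probability $1-e^{-\Omega(m)}$ we have $\|Z\|\le3\sqrt m$ and $\|X'\|\le3\sqrt n$. This proves completeness.

Now suppose the test accepts $D$ with probability greater than $0.01$. The first check forces $D\{|x|^2>2n\}\le5/m$.

*Heavy pairs.* Let $E$ be the set of points $x$ that form a heavy pair with more than $6/m$ of the mass of $D$. If $D(E)>6/m$, the second check passes with probability at most $2e^{-6}<0.01$. So $D(E)\le6/m$.

Define
$$d(x)=\mathbf 1_{x\notin E}\,D\{x'\notin E:\ x,x'\text{ is heavy}\},\qquad p=\mathbf E\,d(x).$$
The number of heavy pairs $x_i,x'_j$ with both points outside $E$ has mean $m^2p$. Its variance is at most $m^2p+2m^3\mathbf E\,d(x)^2\le13m^2p$. This count is zero with probability greater than $0.01$, so Chebyshev's inequality gives $p\le1300/n$.

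Take
$$G=\{x\notin E:\ |x|^2\le2n,\ d(x)\le2600/(\eta n)\}.$$
Then $D(G^c)\le11/m+\eta/2\le\eta$, and properties (a) and (b) hold.

*The operator norm.* Let $K(x,x')$ equal $\langle x,x'\rangle$ on pairs that are not heavy, and $0$ on heavy pairs. This kernel is Hilbert–Schmidt on $L^2(D)$. Let $\lambda$ be its operator norm, which we may assume is positive, and let $\phi$ be a unit eigenfunction with eigenvalue $\pm\lambda$. Then $|\lambda\phi|\le n^{7/12}$ almost everywhere.

Consider
$$U=m^{-2}\sum_{i,j}\phi(x_i)K(x_i,x'_j)\phi(x'_j).$$
We have $|\mathbf EU|=\lambda$ and
$$\operatorname{Var}U\le\frac2m\mathbf E[\lambda^2\phi^4]+\frac{n^{7/6}}{m^2}\le\frac{3n^{7/6}}m\le3n^{2/3}.$$
Each of the following two events fails with probability at most $1/300$:
$$|U-\mathbf EU|\le30n^{1/3},\qquad\Big(\sum_i\phi(x_i)^2\sum_j\phi(x'_j)^2\Big)^{1/2}\le300m.$$
Hence some accepted sample satisfies both. On that sample, the second and third checks give $|U|\le2700\sqrt{n/m}$. Therefore $\lambda\le2730n^{1/3}$.

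By Schur's test, the heavy pairs add at most $2n\cdot2600/(\eta n)$ to the norm on $G$. This proves property (c). ∎

## 6 Proof of the lower bounds

### 6.1 The hard instances

A *noisy oracle* for $\mu:\mathbb R^n\to[-1,1]$ answers each query $y$ with an independent sign of mean $\mu(y)$. We construct hard instances in this model and convert them to Boolean functions at the end. We may assume $m\le\sqrt n$. In this section, implicit constants may depend on $k,\epsilon_1,\epsilon_2$.

Let $\delta=\min(\epsilon_1,1-2\epsilon_2)/1000$. Fix $L\ge1$ so large that the odd, $L$-Lipschitz function
$$\phi(u)=(1-\epsilon_1)\max(-1,\min(1,Lu))$$
satisfies $\mathbf E_{u\sim\gamma_1}[\phi(u)\operatorname{sign}u]\ge1-1.25\epsilon_1$. Set
$$c_*=2/\delta,\qquad\nu=\delta/(10L),\qquad\nu'=\sqrt{1-\nu^2}.$$
Let $N=C_0n$, where the integer $C_0$ is chosen in Lemma 6.2, and then put $K=20Lc_*\sqrt{C_0}/\delta$. Define
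$$\chi(u)=\max(-K,\min(K,u)),\qquad\psi(u)=u-\chi(u).$$

Draw $w\sim N(0,I/n)$. Independently, for each $a\in[N]$, draw $x_a\sim\gamma_n$ and $c_a$ uniform on $[-c_*,c_*]$. For $S\subseteq[N]$, let
$$\Gamma_S(y)=n^{-1/2}\sum_{a\in S}c_a\,\psi\big(\langle x_a,y\rangle/\sqrt n\big).$$
The two random instances are as follows.

- **Yes:** $D=\gamma_n$ and $\mu(y)=\phi(\langle w,y\rangle+\Gamma_{[N]\setminus[m]}(y))$.
- **No:** $\mu(y)=\phi(\langle w,y\rangle+\Gamma_{[N]}(y))$ and $D=\sum_a(\pi_a/Z)\,N(\nu'x_a,\nu^2I)$, where
$$\pi_a=\exp\big(-c_a\langle w,x_a\rangle-c_a^2|w|^2/2\big),\qquad Z=\sum_a\pi_a.$$

With probability $1-o(1)$ we have $\big||w|^2-1\big|\le n^{-1/4}$; call such a $w$ *typical*. Given a typical $w$, we have $\mathbf E\pi_a=1$ and $\mathbf E\pi_a^2\le C_1:=e^{2c_*^2}$.

Weighting by $\pi_a$ defines the *tilted law* of $(x_a,c_a)$. Under it, $c_a$ is still uniform, and $x_a=x_a^\circ-c_aw$ for an independent $x_a^\circ\sim\gamma_n$.

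The terms of $\Gamma_S(y)$ are independent and centered, and $\psi(u)^2\le u^4/K^2$. Hence for each fixed $y$,
$$L\,\mathbf E|\Gamma_S(y)|\le L\sqrt{3C_0}\,\frac{c_*|y|^2}{Kn}\le\frac\delta{10}\cdot\frac{|y|^2}n. \tag{8}$$

**Lemma 6.1.** With probability at least $0.99$, the Yes instance satisfies $\mathbf E_{\gamma_n}[\mu(y)\operatorname{sign}\langle w,y\rangle]>1-2\epsilon_1$.

*Proof.* By (8) and Markov's inequality, $\mathbf E_y|\mu(y)-\phi(\langle w,y\rangle)|\le20\delta$ with probability at least $0.995$. For typical $w$, the correlation is then at least $1-1.25\epsilon_1-20\delta-o(1)$. ∎

**Lemma 6.2.** If $C_0$ is large enough, then with probability at least $0.99$ the No instance satisfies $\sup_h\mathbf E_D[\mu h]<1-2\epsilon_2$. The supremum is over all linear $k$-juntas $h:\mathbb R^n\to[-1,1]$.

*Proof.* Fix a typical $w$. Put $y_a=\nu'x_a+\nu g$ and $z_a=\langle w,x_a\rangle+c_a|w|^2$. Under the tilted law, $z_a\sim N(0,|w|^2)$. Under the same law, the term of $\Gamma_{[N]}(y_a)$ indexed by $a$ equals $\nu'c_a+o(1)$ in $L^1$. So the argument of $\phi$ in $\mu(y_a)$ is
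$$\nu'z_a+\nu\langle w,g\rangle+\Gamma_{[N]\setminus\{a\}}(y_a)+o(1).$$
Using (8) and $1-\nu'\le\nu$, we obtain $\mathbf E[\pi_a|\mu(y_a)-\phi(z_a)|]\le\delta$.

Let $M(x)=\mathbf E[\pi_a\phi(z_a)\mid x_a=x]$ and $X_a=\pi_a\phi(z_a)-M(x_a)$. Let $\tilde h(x)=\mathbf E\,h(\nu'x+\nu g)$, which is a $(1/\nu)$-Lipschitz linear $k$-junta. Then
$$\frac ZN\,\mathbf E_D[\mu h]\le\frac1N\sum_a\pi_a\mathbf E_g|\mu(y_a)-\phi(z_a)|+\frac1N\sum_a|M(x_a)|+\Big|\frac1N\sum_aX_a\tilde h(x_a)\Big|. \tag{9}$$
We have shown that the first term has expectation at most $\delta$.

For the second term, let $p$ be the density of $N(0,|w|^2)$, and let $\vartheta$ be the uniform density on $[-c_*|w|^2,c_*|w|^2]$. Writing $u=\langle w,x_a\rangle$, we have $\pi_a=p(z_a)/p(u)$. Since $p\phi$ is odd,
$$p(u)M(x_a)=\int p(z)\phi(z)\big(\vartheta(z-u)-\vartheta(-u)\big)\,dz.$$
Also $\int|\vartheta(z-u)-\vartheta(-u)|\,du\le|z|/(c_*|w|^2)$. Hence $\mathbf E|M(x_a)|\le1/(c_*|w|)\le\delta$.

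For the third term, condition on all the $x_a$. With probability $1-o(1)$, they satisfy $N^{-1}\sum_ax_ax_a^T\preceq9I$. The $X_a$ are conditionally independent and centered, and their average conditional variance has expectation at most $C_1$.

Rescale the $X_a$ and apply Lemma 2.2 with accuracy $\delta_0=\delta/(2\sqrt{C_1})$. On the event just described, the supremum of the third term has expectation at most
$$\sqrt{C_1}\Big(\delta_0+C_0^{-1/2}\big(2+3k/(\nu\delta_0)\big)^{Ck}\Big).$$
We choose $C_0$ to make this at most $\delta$. This choice does not depend on $K$.

By Markov's inequality, with probability $0.995-o(1)$ the right side of (9) is at most $600\delta$ for all $h$. Since $Z/N\to1$ in probability, the lemma follows. ∎

### 6.2 Indistinguishability

**Lemma 6.3.** Consider any algorithm that takes $m$ samples and makes $q'$ adaptive calls to the noisy oracle. Its views of the Yes and No instances differ in total variation by at most
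$$O\big(m/\sqrt n+\sqrt{mq'/n}\big)+o(1).$$

*Proof.* In both cases a sample has the form $\nu'x+\nu g$, and we may reveal its center $x$ to the algorithm. In the Yes case, we may take the centers to be $x_1,\dots,x_m$, which are independent of $\mu$. We pass from No to Yes in three steps.

*Step 1: tilt the sampled points.* In the first hybrid, we choose uniformly random distinct indices $a_1,\dots,a_m$ and draw the corresponding pairs $(x_{a_i},c_{a_i})$ from the tilted law. All other pairs keep their original law. The centers are $x_{a_1},\dots,x_{a_m}$, and $\mu$ is defined as in the No case.

Given $w$, on tuples of distinct indices, the No experiment has density $N(N-1)\cdots(N-m+1)/Z^m$ with respect to this hybrid. Their distance is therefore at most
$$\mathbf E\Big(1-\frac{N(N-1)\cdots(N-m+1)}{Z^m}\Big)_+\le\frac{m^2}N+m\,\mathbf E\Big|\frac ZN-1\Big|,$$
with expectations taken in the hybrid. For typical $w$, we have $\mathbf E|Z-N|\le m(C_1+1)+\sqrt{C_1N}$. So this step costs $O(m/\sqrt n)+o(1)$. By symmetry, we may now assume $a_i=i$.

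*Step 2: absorb the linear terms.* Let $u=w+n^{-1}\sum_{i\le m}c_ix_i$. Since $\psi+\chi$ is the identity,
$$\mu(y)=\phi\Big(\langle u,y\rangle+\Gamma_{[N]\setminus[m]}(y)-n^{-1/2}\sum_{i\le m}c_i\,\chi\big(\langle x_i,y\rangle/\sqrt n\big)\Big). \tag{10}$$
Fix $c_1,\dots,c_m$, and put $\theta=(c_1,\dots,c_m)/\sqrt n$. The $n$ coordinates of $(\sqrt n\,u,x_1,\dots,x_m)$ are independent copies of a centered Gaussian vector in $\mathbb R^{m+1}$. This vector is obtained from a standard Gaussian $(W,X^\circ)$ by the two shears
$$X=X^\circ-\theta W,\qquad U=W+\langle\theta,X\rangle.$$
Its covariance therefore has determinant $1$, and its trace is
$$(1-|\theta|^2)^2+|\theta|^2+m+|\theta|^2=m+1+|\theta|^4.$$
The total Kullback–Leibler divergence from independent standard Gaussians is thus $n|\theta|^4/2\le c_*^4m^2/(2n)$.

By Pinsker's inequality, at cost $O(m/\sqrt n)$ we may pass to a second hybrid. In it, $\sqrt n\,u,x_1,\dots,x_m$ are independent standard Gaussians, independent of all the $c_a$, and $\mu$ is given by (10).

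*Step 3: remove the clipped terms.* Deleting the last sum in (10) gives exactly the Yes experiment, with $u$ in place of $w$. Fix the algorithm's coins and all the randomness of the instance except $c=(c_1,\dots,c_m)$.

For two signs with means $\mu,\mu'\in[-1+\epsilon_1,1-\epsilon_1]$, the divergence is at most $(\mu-\mu')^2/\epsilon_1$. Let $y_1,\dots,y_{q'}$ be the queries. By the chain rule,
$$\mathrm{KL}(\text{Yes}\,\|\,\text{hybrid given }c)\le\frac{L^2}{\epsilon_1n}\sum_{j\le q'}\mathbf E_{\text{Yes}}\Big(\sum_{i\le m}c_i\,\chi\big(\langle x_i,y_j\rangle/\sqrt n\big)\Big)^2.$$
In the Yes experiment, the queries do not depend on $c$. Averaging over the independent centered $c_i$ bounds the right side by $L^2K^2c_*^2mq'/(\epsilon_1n)$. Convexity of the divergence and Pinsker's inequality finish the proof. ∎

**Proof of Theorem 1.5.** Partition $\mathbb R^n$ into cubes of side $\ell$. Define a random Boolean function $f_\ell$ that is constant on each cube. Its values are independent signs, with mean equal to $\mu$ at the center of the cube. A tester for $f_\ell$, including the labels of its samples, can be simulated with $q'=m+q$ calls to the noisy oracle.

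Fix a large $n$. By Lemma B.1, as $\ell\to0$ the correlations of $f_\ell$ with linear $k$-juntas converge in probability to those of $\mu$, uniformly over the juntas.

Take $\ell$ small. By Lemmas 6.1 and 6.2, with probability at least $0.98$ the Yes function is $\epsilon_1$-close to a halfspace. With probability at least $0.98$, the No function is $\epsilon_2$-far under $D$ from every linear $k$-junta. The tester's acceptance probabilities in the two cases then differ by at least $0.4$. Lemma 6.3 gives $m(m+q)=\Omega(n)$. ∎

### 6.3 Certifying rejections

**Proof of Proposition 1.6.** Write points as $(x,y)\in\mathbb R^j\times\mathbb R^d$, and let $f=\operatorname{sign}(x_1\cdots x_j)$. The Hermite expansion of $f$ starts in degree $j$. So its correlation with any halfspace under $\gamma_n$ is at most $e^{-jt}+O(\sqrt t)$ for every $t>0$. For a large constant $j$, the function $f$ is therefore $\epsilon_2$-far from halfspaces. It is the same function in both cases below, so queries reveal nothing.

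Choose a uniformly random unit vector $u\in\mathbb R^d$. Let $D_u$ be the law of $(x,\ f(x)(g_\perp+\delta u))$, where $x\sim\gamma_j$ and $g_\perp$ is a standard Gaussian on $u^\perp$. Under $D_u$, we have $f=\operatorname{sign}\langle u,y\rangle$ almost surely.

Multiply each sampled $y$ by $f(x)$. It then remains to compare $m$ vectors of the form $g_\perp+\delta u$ with $m$ standard Gaussians. Both ensembles are rotation invariant, so it suffices to compare their Gram matrices. These have laws $\mathcal W_m(d-1)+\delta^2\mathbf 1\mathbf 1^T$ and $\mathcal W_m(d)$, where $\mathcal W_m$ denotes the Wishart distribution.

For $m\le d/2$ the Wishart law has a density, so the effect of the shift vanishes in total variation as $\delta\to0$. In the Bartlett decomposition, the two Wishart laws differ only in $m$ independent diagonal entries, whose squares have laws $\chi^2_{d-i}$ and $\chi^2_{d-i+1}$. Each such pair has squared Hellinger distance $O(1/d)$. The total variation distance is therefore $O(\sqrt{m/d})$, and the algorithm needs $m=\Omega(n)$. ∎

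## References

[ABFKY23] V. Arora, A. Bhattacharyya, N. Fleming, E. Kelman and Y. Yoshida. Low degree testing over the reals. SODA, 2023.

[BFH21] E. Blais, R. Ferreira Pinto Jr. and N. Harms. VC dimension and distribution-free sample-based testing. STOC, 2021.

[CFHS26a] X. Chen, R. Ferreira Pinto Jr., N. Harms and R. A. Servedio. Testable testing: distribution-robust property testing. arXiv:2611.27033, 2026.

[CFHS26b] X. Chen, R. Ferreira Pinto Jr., N. Harms and R. A. Servedio. Distribution-robust halfspace testing. arXiv:2611.27062, 2026.

[CP22] X. Chen and S. Patel. Distribution-free testing for halfspaces (almost) requires PAC learning. SODA, 2022.

[DKKTZ24] I. Diakonikolas, D. M. Kane, V. Kontonis, C. Tzamos and N. Zarifis. Agnostically learning multi-index models with queries. FOCS, 2024.

[DMN19] A. De, E. Mossel and J. Neeman. Is your function low dimensional? COLT, 2019.

[DMN21] A. De, E. Mossel and J. Neeman. Robust testing of low-dimensional functions. STOC, 2021. arXiv:2004.11642.

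[FY20] N. Fleming and Y. Yoshida. Distribution-free testing of linear functions on $\mathbb R^n$. ITCS, 2020.

[KOS08] A. Klivans, R. O'Donnell and R. A. Servedio. Learning geometric concepts via Gaussian surface area. FOCS, 2008.

[Led94] M. Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. *Bull. Sci. Math.* 118, 1994.

[MORS10] K. Matulef, R. O'Donnell, R. Rubinfeld and R. A. Servedio. Testing halfspaces. *SIAM J. Comput.* 39(5), 2010.

[PRR06] M. Parnas, D. Ron and R. Rubinfeld. Tolerant property testing and distance approximation. *J. Comput. Syst. Sci.* 72(6), 2006.

[RV23] R. Rubinfeld and A. Vasilyan. Testing distributional assumptions of learning algorithms. STOC, 2023.

## A A uniform bound for Lipschitz juntas

**Proof of Lemma 2.2.** We may assume $k\le d$. Write $h(x)=H(Wx)$, where $W$ has orthonormal rows and $H:\mathbb R^k\to[-1,1]$ is $L$-Lipschitz. We approximate $h$ in $L^2(\sum_ap_a\delta_{x_a})$ in three steps, each with error at most $\delta/3$.

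1. Replace $W$ by the nearest element of a Frobenius $\delta/(3LR)$-net of matrices with orthonormal rows. Such a net has at most $(CkLR/\delta)^{dk}$ elements.
2. Replace $H$ by zero outside the ball of radius $3\sqrt kR/\delta$. By Markov's inequality, the points affected have total weight at most $\delta^2/9$.
3. Inside the ball, make $H$ constant on cubes of side $\delta/(6L\sqrt k)$, with values in $(\delta/6)\mathbb Z\cap[-1,1]$.

This gives a $\delta$-net $\mathcal N$ of functions bounded by $1$, with $\log(2|\mathcal N|)\le d(2+kLR/\delta)^{Ck}$.

By Cauchy–Schwarz, passing to the net changes the expected supremum by at most $\delta$. Symmetrization and the maximal inequality for finitely many Rademacher sums bound the expected maximum over $\mathcal N$ by
$$2\,\mathbf E\Big(2\log(2|\mathcal N|)\sum_ap_a^2X_a^2\Big)^{1/2}\le2\big(2\log(2|\mathcal N|)\max_ap_a\big)^{1/2}.\qquad∎$$

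## B From noisy oracles to Boolean functions

**Lemma B.1.** Let $n>2Ck$, with $C$ as in Lemma 2.2. Let $\mu:\mathbb R^n\to[-1,1]$ be Lipschitz, and let $D$ be a finite mixture of nondegenerate Gaussians. Define $f_\ell$ as in the proof of Theorem 1.5. Then
$$\mathbf E\sup_h\big|\mathbf E_D[(f_\ell-\mu)h]\big|\to0\qquad\text{as }\ell\to0,$$
where $h$ ranges over all linear $k$-juntas $\mathbb R^n\to[-1,1]$.

*Proof.* On each cube $Q$, replace the density of $D$ by its average over $Q$, and replace $\mu$ by its value at the center $x_Q$. The resulting error tends to zero uniformly in $h$. What remains is
$$\sum_QD(Q)\big(f_\ell(x_Q)-\mu(x_Q)\big)\,h^*(x_Q),$$
where $h^*(x)$ is the average of $h$ over $x+[-\ell/2,\ell/2]^n$.

The function $h^*$ is a $(2\sqrt n/\ell)$-Lipschitz linear $k$-junta. We have $\max_QD(Q)=O(\ell^n)$, and the weighted second moments of the centers stay bounded as $\ell\to0$. For each fixed $\delta>0$, Lemma 2.2 bounds the expected supremum by $\delta+O(\ell^{n/2-Ck})$, where the implicit constant does not depend on $\ell$. Let $\ell\to0$ and then $\delta\to0$. ∎
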